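\documentclass[journal,onecolumn,12pt,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Exact Communication-Computation Trade-Off in Linearly Separable
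Computation with Cyclic and Heterogeneous Arc Placements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed linearly separable computation, a master node wants $K_c$ linear
combinations of $K$ partial results computed by worker nodes. Gradient coding is
the case $K_c=1$. For $K_c>1$, the minimum communication cost has been open even
under the cyclic assignment, where a conjectured upper bound and the known
converse differ by up to a factor of two. In this paper, we determine the cost
for generic demands, $s$ stragglers and $a$ adversarial nodes, under \emph{every}
placement that stores each data partition on a circular arc of worker nodes. The
arcs may have arbitrary positions and lengths. The normalized cost per node is
the maximum of $|\cB|/(|\cA_\cB|-s-2a)$ over nonempty sets $\cB$ of at most $K_c$
partitions, where $\cA_\cB$ is the set of nodes storing some member of $\cB$. For
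the cyclic assignment, this proves that the cost conjectured by Huang
\emph{et al.} is achievable, improves on it, and closes the gap for all
parameters. The scheme starts from the universal polynomial of heterogeneous
gradient coding and moves its kernel into the kernel of the demand. We also show
that, for linear encoding, the formula can fail on four nodes if the placement
does not consist of arcs.
\end{abstract}

\section{Introduction}
Large learning tasks are commonly divided among worker nodes, each of which
processes part of the data and reports to a master node. Such a system suffers
from the size of the reports, from slow nodes, and from nodes that answer
incorrectly. Gradient coding \cite{tandon} replicates the data so that the sum of
the partial gradients can be recovered without the slow nodes. In \cite{halbawi},
such codes are built from Reed--Solomon codes, and in \cite{ye}, extra replication
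is traded for shorter reports. Jahani-Nezhad and Maddah-Ali \cite{jm} solve the
problem for an arbitrary placement. With $s$ stragglers, $a$ adversarial nodes and
minimum replication $r$, the optimal normalized cost of linear encoding is
$1/(r-s-2a)$. Their tool is a \emph{universal polynomial}, in which each partial
gradient is multiplied by a factor that vanishes at the nodes not storing it.
Every node can then evaluate one common polynomial.

Many tasks, such as linear transforms \cite{shortdot}, need several combinations
of the partial results. In \cite{wan1}, this is formulated as \emph{distributed
linearly separable computation}, with a uniformly random $K_c\times K$ demand
matrix, and the cyclic assignment with the least possible replication is solved.
In \cite{wan2}, a converse is proved for the cyclic assignment with any
replication, and a scheme is given for a restricted range of parameters. In
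\cite{huang}, an interference alignment scheme is proposed for all parameters. Its
decodability is proved in special cases, checked by computer for at most $60$
nodes, and conjectured in general. Even under that conjecture, a gap of up to a
factor of two remains. In \cite{zhang}, heterogeneous placements without
stragglers are studied, and the resulting bounds agree in some regimes. The
straggler-free problem is also studied as function computation over three-layer
networks, including cyclic ones \cite{xu}. Other recent works optimize the
assignment without splitting the partial results \cite{namboodiri}, or use more
replication to serve every demand matrix \cite{mathew}.

In this paper, we characterize the minimum cost for every placement made of
circular arcs. The universal polynomial does not solve this problem directly.
Reading the demand off its values gives the cost $K_c/(r-s-2a)$ of $K_c$ separate
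gradient codes, which can be far from optimal. We use it instead as a
\emph{template}. We first build a universal polynomial that tolerates the
stragglers and keeps any $K_c$ partial results distinguishable, with no regard to
the demand. We then decompose its kernel into relations supported on arcs, and
replace each by a relation among the columns of the demand matrix on the same arc.
The new encoders have the same length and straggler tolerance, and they compute
the demand.

The idea of making the encoders annihilate short relations among the columns of
the demand matrix is close to the transmitter-side alignment of \cite{huang}. Our
decomposition is a periodic form of the minimal-span bases of trellis theory
\cite{ks,kv}, and our rank estimates rest on the GM-MDS theorem
\cite{dau,yildiz,lovett}. What we add is the transfer from the template to the
demand, which handles all parameters and all straggler patterns in one argument.

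\subsection{Summary of the Contributions}
\begin{itemize}
\item We prove that the cut-set bound is achieved by linear encoding for every
arc placement and generic demand, with stragglers and adversarial nodes
(Section~\ref{sec:exact}).
\item We obtain the exact cost under the cyclic assignment for all parameters. It
never exceeds the value conjectured in \cite{huang}, and can be smaller by a
factor approaching two (Section~\ref{sec:cyclic}).
\item We give a placement on four nodes for which no linear encoding attains the
cut-set bound. Hence the arc hypothesis cannot simply be dropped
(Section~\ref{sec:beyond}).
\end{itemize}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $[i:j]=\{i,\dots,j\}$. Worker indices are read
modulo $N$. For a linear code $\cC$, the subcode supported inside $\cB$ is
$\cC(\cB)$. For sets $\cB_i$, we put $\cB_J=\bigcup_{i\in J}\cB_i$. A tuple
$\bg=(\bg_k)_{k\in[K]}$ of vectors in $\Fq^d$ is also viewed as a $K\times d$
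matrix. Its support is $\supp\bg=\{k:\bg_k\neq\mathbf{0}\}$, and $\bg|_\cB$ is its
restriction to $\cB$. The space of tuples indexed by $\cB$ is $M_\cB$. We put
$M=M_{[K]}$ and regard $M_\cB$ as a subspace of $M$.

\section{Problem Formulation}
A data set is divided into $K$ partitions, and partition $k$ yields a partial
result $\bg_k\in\Fq^d$. It is stored at a set $\cA_k\subseteq[N]$ of worker nodes.
Let
\[
\Gamma_n=\{k:n\in\cA_k\},\qquad \cA_\cB=\bigcup_{k\in\cB}\cA_k .
\]
The master node wants $\bF\bg$, where the demand matrix
$\bF\in\Fq^{K_c\times K}$, $1\le K_c\le K$, is known to all nodes. Node $n$ sends
$\mathcal{E}_n(\bg|_{\Gamma_n})\in\Fq^C$, where $\mathcal{E}_n$ is an arbitrary
function. We call $C$ the communication cost. The encoders form a \emph{scheme for
$\bF$} if $\bF\bg$ is determined, for every $\bg$, by any $N-s$ responses of which
at most $a$ have been altered. We put
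\[
t=s+2a
\]
and assume $|\cA_k|>t$ for all $k$. Otherwise the argument of
Subsection~\ref{sec:converse} rules out any scheme whenever column $k$ of $\bF$ is
nonzero.

The placement is an \emph{arc placement} if, for some numbering of the nodes,
\[
\cA_k=\{\sigma_k,\sigma_k+1,\dots,\sigma_k+\ell_k-1\}\pmod N,\qquad k\in[K],
\]
with $\sigma_k,\ell_k\in[N]$. The arcs may be nested or repeated, and different
nodes may have different loads. The cyclic and repetition assignments of
\cite{tandon} are arc placements, and so is every placement with $N\le3$. As in
\cite{wan1,wan2,huang,zhang}, the field is large and $\bF$ is uniformly random.

\section{Exact Computation over Arc Placements}\label{sec:exact}
We state the result and illustrate it on an example. We then give the scheme and
its analysis, followed by the converse.

\subsection{Main Result}
\begin{theorem}\label{th:main}
Consider an arc placement, and let
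\begin{equation}\label{eq:R}
R^*=\max_{\cB\subseteq[K],\;1\le|\cB|\le K_c}\ \frac{|\cB|}{|\cA_\cB|-s-2a}.
\end{equation}
\begin{enumerate}
\item If every $K_c$ columns of $\bF$ are linearly independent, then every scheme
for $\bF$ has $C\ge R^*d$.
\item Let $C,d$ be positive integers with $C\ge R^*d$. There is a constant $c$,
depending only on $N,K,K_c,C,d$, such that for every prime power $q$, all but a
fraction $c/q$ of the matrices $\bF$ admit a scheme with linear encoders and cost
$C$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of the first part holds for a fraction $1-O(1/q)$ of the demands,
so $R^*$ is the optimal normalized cost. It is attained with some $d\le N-t$, and
longer partial results can be encoded block by block.
\end{remark}
\begin{remark}
For $K_c=1$, \eqref{eq:R} becomes $1/(r-s-2a)$, which \cite{jm} achieves for all
placements. For $K_c>1$, the cost also depends on how the arcs overlap.
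\end{remark}
\begin{remark}
For $t=0$, the first part is equivalent to the converse of \cite{zhang}. The
second part shows that this converse is tight on all arc placements. When $C/d$ is
an integer we may take $d=1$, so the partial results need not be split.
\end{remark}

\subsection{Motivating Example}
Let $N=5$, $K=10$, $K_c=3$, $s=1$, $a=0$ and $d=1$. The partitions form five
groups of two, and group $j$ is stored at nodes $j-1,j,j+1$. Here $R^*=1$, so the
master node should download $4$ symbols. The scheme of \cite{huang} has normalized
download $16/3$.

Let $P_j\subset\Fq^3$ be the plane spanned by the two columns of group $j$. For
generic $\bF$, the intersection $P_{j-1}\cap P_j$ is spanned by a vector
$\mathbf{e}_j$, and any three of these five vectors are independent. For large
$q$, we can scale them so that $\sum_j\mathbf{e}_j=\mathbf{0}$. Write the
contribution of group $j$ to the demand as $y_j\mathbf{e}_j+z_j\mathbf{e}_{j+1}$.
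Then
\[
\bF\bg=\sum_{j=1}^5x_j\mathbf{e}_j,\qquad x_j=y_j+z_{j-1}.
\]
Node $j$ stores groups $j-1,j,j+1$ and sends $x_{j+1}-x_j$. Any four responses
determine the $x_j$ up to a common additive constant, which does not affect
$\bF\bg$.

The kernel of this encoder is spanned by five relations, one on each pair of
adjacent groups, and one relation that goes around the circle. A universal
polynomial predicts this shape. Let group $j$ contribute a linear polynomial times
$(x-\alpha_{j+2})(x-\alpha_{j+3})$, so that the sum is a cubic. Two adjacent groups
share a linear factor, so their four symbols lie in a space of dimension three and
satisfy a relation. Ten symbols in a space of dimension four satisfy at least six
relations in all. The general scheme reads the shape of the kernel from the
polynomial in this way.

\subsection{Preliminaries}
We use three known facts.

\begin{fact}[Rado \cite{rado}]\label{f:rado}
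Subspaces $V_1,\dots,V_h$ of a vector space contain linearly independent vectors
$v_i\in V_i$ if and only if $\dim\sum_{i\in J}V_i\ge|J|$ for all $J\subseteq[h]$.
\end{fact}

\begin{fact}[GM-MDS theorem {\cite[Theorem~2]{yildiz}}, \cite{lovett}]\label{f:gm}
Let $k\le n$, and let $S_1,\dots,S_k\subseteq[n]$ satisfy
$|\bigcap_{i\in J}S_i|\le k-|J|$ for all nonempty $J\subseteq[k]$. Over every
finite field of size at least $n+k-1$, some $[n,k]$ Reed--Solomon code has a
generator matrix whose $i$th row vanishes on $S_i$ for all $i$.
\end{fact}

\begin{fact}\label{f:sz}
Consider finitely many matrices whose entries are affine functions on an
$\Fq$-vector space. Suppose that each has at least a prescribed rank at some
point. If $q$ exceeds the sum of the prescribed ranks, then one point serves all
the matrices.
\end{fact}

Fact~\ref{f:sz} holds because a product of suitable minors is a nonzero polynomial
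of degree less than $q$. Whenever we use it, the sum of the ranks is bounded in
terms of $N,K,K_c,C,d$, and we assume that $q$ exceeds this bound.

\begin{definition}
An MDS code $\cC\subseteq\Fq^n$ of dimension $n-\rho>0$ is \emph{flexible} if the
following holds. Whenever finitely many sets $\cB_i\subseteq[n]$ and reals
$y_i\ge0$ satisfy
\begin{equation}\label{eq:flex}
\sum_{i\in J}y_i\le|\cB_J|-\rho\qquad\text{for all nonempty }J,
\end{equation}
we have $\dim\sum_i\cC(\cB_i)\ge\sum_iy_i$.
\end{definition}

The next lemma is a known consequence of Fact~\ref{f:gm}; see \cite{bgm} for an
equivalent form. We include a proof, whose first step is the usual uncrossing
argument \cite{edmonds}.

\begin{lemma}\label{l:flex}
Let $0\le\rho<n$. For all but a fraction $O(1/q)$ of the $\alpha\in\Fq^n$, the
entries are distinct and the $[n,n-\rho]$ Reed--Solomon code on these points is
flexible. For all but a fraction $O(1/q)$ of the $\mathbf{H}\in\Fq^{\rho\times n}$,
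the kernel of $\mathbf{H}$ is a flexible code of dimension $n-\rho$. The implied
constants depend only on $n$.
\end{lemma}
\begin{proof}
Given the $\cB_i$ and $y_i$, choose a coordinatewise maximal vector $(x_i)$ of
nonnegative integers satisfying \eqref{eq:flex}. Call a nonempty $J$ tight if
equality holds for $(x_i)$. By maximality, every index lies in a tight set. Since
$|\cB_J|$ is submodular in $J$, the union of two intersecting tight sets is tight.
So the maximal tight sets partition the indices, and summing \eqref{eq:flex} over
them gives $\sum y_i\le\sum x_i$. Repeat each $\cB_i$ exactly $x_i$ times. It now
suffices to find independent codewords $c_i\in\cC(\cB_i)$ for each of the finitely
many lists $\cB_1,\dots,\cB_h$ with $|\cB_J|\ge|J|+\rho$ for all nonempty $J$.

Fix such a list, and append copies of $[n]$ until $h=n-\rho$. By Fact~\ref{f:gm}
with $S_i=[n]\setminus\cB_i$, the codewords exist for some Reed--Solomon code over
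an extension of $\Fq$. Scaling the coordinates does not affect their existence,
and up to such a scaling the code is the kernel of the Vandermonde matrix
$\mathbf{H}(\alpha)=(\alpha_j^{i-1})_{i\in[\rho],j\in[n]}$.

If all maximal minors of $\mathbf{H}$ are nonzero, Cramer's rule gives a basis of
$(\ker\mathbf{H})(\cB_i)$ whose nonzero entries are signed maximal minors of
$\mathbf{H}$. By multilinearity, we may take each $c_i$ from this basis. Some
$h\times h$ minor of $(c_1,\dots,c_h)$ is therefore a polynomial in $\mathbf{H}$,
of degree at most $n^2$, that is nonzero at some $\mathbf{H}(\alpha)$. It is thus
nonzero both as a polynomial in $\mathbf{H}$ and as a polynomial in $\alpha$.
Multiply these polynomials over all lists, together with the maximal minors of
$\mathbf{H}$ and, in the Reed--Solomon case, the differences $\alpha_i-\alpha_j$.
The Schwartz--Zippel lemma gives both statements.
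\end{proof}

\subsection{General Scheme}\label{sec:scheme}
If $N=1$, the only node sends $\bF\bg$, so let $N\ge2$. The assumption
$C\ge R^*d$ says that
\begin{equation}\label{eq:cut}
d|\cB|\le C(|\cA_\cB|-t)\qquad\text{whenever }1\le|\cB|\le K_c .
\end{equation}
In particular, $dK_c\le C(N-t)$. Put $\mu=\lceil C(N-t)/d\rceil\ge K_c$. For each
$j\in[N]$, add $\mu$ \emph{virtual partitions} with $\sigma_k=j$ and $\ell_k=N$,
and give them uniformly random columns in $\bF$. Inequality \eqref{eq:cut} remains
true, since $\cA_\cB=[N]$ whenever $\cB$ contains a virtual partition. A scheme for
the enlarged system gives one for the original system when the virtual results are
set to zero.

From now on, $K$ and $\bF$ refer to the enlarged system. By Lemma~\ref{l:flex},
all but a fraction $O(1/q)$ of the original demands have an extension for which
the code
\[
\cK=\ker\bF\subseteq\Fq^K
\]
is flexible of dimension $K-K_c$. We assume this, and construct a scheme for $\bF$.

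\begin{definition}\label{d:univ}
Let $\alpha_1,\dots,\alpha_N\in\Fq$ be distinct. A linear map $\bg\mapsto f_\bg$
from $M$ to $\Fq[x]^C$ is a \emph{separating universal polynomial} if it has the
following properties.
\begin{enumerate}
\item $f_\bg$ has degree less than $N-t$.
\item $f_\bg(\alpha_n)$ depends only on $\bg|_{\Gamma_n}$.
\item If $f_\bg=0$ and $|\supp\bg|\le K_c$, then $\bg=\mathbf{0}$.
\item For each $j$, every vector polynomial of degree less than $N-t$ equals
$f_\bg$ for some $\bg$ supported on the virtual partitions with $\sigma_k=j$.
\end{enumerate}
\end{definition}

The first two properties follow \cite{jm}. The third replaces their requirement
that the sum be a value of the polynomial.

\begin{claim}\label{c:univ}
A separating universal polynomial exists.
\end{claim}
\begin{proof}
By Lemma~\ref{l:flex}, choose the $\alpha_n$ so that the $[N,N-t]$ Reed--Solomon
code $\cC$ is flexible. Let
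\begin{equation}\label{eq:univ}
f_\bg(x)=\sum_{k=1}^K\Big(\prod_{j\notin\cA_k}(x-\alpha_j)\Big)\,
\mathbf{\Phi}_k(x)\,\bg_k ,
\end{equation}
where $\mathbf{\Phi}_k$ is a $C\times d$ matrix of polynomials of degree less than
$\ell_k-t$. Properties 1 and 2 hold for every choice of the $\mathbf{\Phi}_k$.

Identify polynomials of degree less than $N-t$ with codewords of $\cC$. The $d$
columns that multiply $\bg_k$ in \eqref{eq:univ} can be chosen freely in
$\cC(\cA_k)^C$. Let $|\cB|\le K_c$. For nonempty $\cB'\subseteq\cB$, inequality
\eqref{eq:cut} and flexibility with $y_k=d/C$ give
\[
\dim\sum_{k\in\cB'}\cC(\cA_k)^C\ge d|\cB'| .
\]
By Fact~\ref{f:rado}, the $d|\cB|$ columns belonging to $\cB$ can be made
independent. For each $j$, the $\mu d\ge C(N-t)$ columns of the virtual partitions
with $\sigma_k=j$ can be made to span $\cC^C$. By Fact~\ref{f:sz}, one choice meets
all these conditions.
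\end{proof}

Fix such a polynomial, and define its global and local kernels
\[
U=\{\bg\in M:f_\bg=0\},\qquad U_n=\{\bx\in M_{\Gamma_n}:f_\bx(\alpha_n)=0\}.
\]
By properties 1 and 2, for every $\cS\subseteq[N]$ with $|\cS|=t$,
\begin{equation}\label{eq:erase}
\bg\in U\quad\Longleftrightarrow\quad
\bg|_{\Gamma_n}\in U_n\ \text{ for all }n\notin\cS .
\end{equation}

Let $\cO_n$ be the set of partitions whose arc contains the step from $n$ to
$n+1$. That is, $k\in\cO_n$ if $n\equiv\sigma_k+i\pmod N$ for some
$i\in[0:\ell_k-2]$. Then $\cO_n\subseteq\Gamma_n\cap\Gamma_{n+1}$. The virtual
partitions with $\sigma_k\equiv n+1$ are not in $\cO_n$, so
$|[K]\setminus\cO_n|\ge K_c$.

The nodes storing a partition are joined by its steps. Hence vectors
$\bx_n\in M_{\Gamma_n}$ with $\bx_n|_{\cO_n}=\bx_{n+1}|_{\cO_n}$ for all $n$ are
the restrictions of a unique element of $M$. We say that they \emph{glue} to it.

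\begin{definition}\label{d:transfer}
A \emph{transfer} $\psi$ is a family of linear maps $\psi_n:U_n\to M_{\Gamma_n}$
and $\chi_n:M_{\cO_n}\to M_{\cO_n}$, $n\in[N]$, with two properties.
\begin{enumerate}
\item[(a)] For $\bx\in U_n$ and $i\in\{n-1,n\}$, we have
$(\psi_n\bx)|_{\cO_i}=\chi_i(\bx|_{\cO_i})$.
\item[(b)] For $\bu\in U$, the vector $\Psi(\bu)\in M$ glued from the vectors
$\psi_n(\bu|_{\Gamma_n})$ satisfies $\bF\Psi(\bu)=\mathbf{0}$.
\end{enumerate}
\end{definition}

Property (a) ensures that the vectors in (b) do glue. Both properties are linear
in $\psi$, so the transfers form a vector space.

\begin{claim}\label{c:transfer}
There is a transfer such that every $\psi_n$ is injective and the following holds
for every $\cS\subseteq[N]$ with $|\cS|=t$. If $\bg|_{\Gamma_n}\in\psi_n(U_n)$ for
all $n\notin\cS$, then $\bF\bg=\mathbf{0}$.
\end{claim}

We prove the claim in Subsection~\ref{sec:proof}. With such a transfer, the scheme
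is as follows.
\begin{enumerate}
\item Encoding Phase at the Worker Nodes: Node $n$ sends the class of
$\bg|_{\Gamma_n}$ in $M_{\Gamma_n}/\psi_n(U_n)$. Since $\psi_n$ is injective, this
quotient has dimension $\dim M_{\Gamma_n}-\dim U_n\le C$.
\item Decoding Phase at the Master Node: The master node finds any $\bg'\in M$
whose responses agree with all but at most $a$ of the $N-s$ received ones. The
true $\bg$ is one candidate.
\item Final Result: The master node outputs $\bF\bg'$. The responses to $\bg-\bg'$
vanish outside a set of at most $s+2a=t$ nodes. By Claim~\ref{c:transfer},
$\bF\bg'=\bF\bg$.
\end{enumerate}
This proves the second part of Theorem~\ref{th:main}.

\begin{remark}
The proof below shows that a uniformly random transfer works with probability
$1-O(1/q)$. The encoders can therefore be designed by sampling a solution of one
linear system. For $a=0$, decoding also amounts to solving a linear system. We make
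no claim about efficient decoding for $a>0$.
\end{remark}

\subsection{Proof of Claim \ref{c:transfer}}\label{sec:proof}
We first show that relations of the polynomial can be exchanged for relations of
the demand without losing independence.

\begin{claim}\label{c:exchange}
Let $\cO\subseteq[K]$ with $|[K]\setminus\cO|\ge K_c$. Let $\bu_1,\dots,\bu_h\in U$
have linearly independent restrictions to $\cO$. Then there are
$\bv_1,\dots,\bv_h\in M$ with $\supp\bv_i\subseteq\supp\bu_i$ and
$\bF\bv_i=\mathbf{0}$ whose restrictions to $\cO$ are linearly independent.
\end{claim}
\begin{proof}
Let $\cB_i=\supp\bu_i$ and $\cB_0=[K]\setminus\cO$, and let $J\subseteq[h]$ be
nonempty. By property 3 of Definition~\ref{d:univ}, $|\cB_J|>K_c$, and the map
$\bg\mapsto f_\bg$ has rank at least $dK_c$ on $M_{\cB_J}$. Its kernel there
contains the independent vectors $\bu_i$, $i\in J$. Also, their restrictions to
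$\cO$ are independent and supported on $\cB_J\cap\cO$. Hence
\[
|J|\le d(|\cB_J|-K_c)\qquad\text{and}\qquad |J|\le d\,|\cB_J\cap\cO| .
\]
These inequalities say that $y_0=|\cB_0|-K_c$ and $y_1=\dots=y_h=1/d$ satisfy
\eqref{eq:flex} with $\rho=K_c$. The first covers the index sets without $0$, and
the second covers those with $0$. Applying flexibility to each subfamily, we get
\[
\dim\Big(\cK(\cB_0)+\sum_{i\in J}\cK(\cB_i)\Big)\ge|\cB_0|-K_c+\frac{|J|}{d}.
\]
Restriction to $\cO$ has kernel $\cK(\cB_0)$ on this sum. That kernel has dimension
$|\cB_0|-K_c$ because $\cK$ is MDS. So $\sum_{i\in J}\cK(\cB_i)|_\cO$ has dimension
at least $|J|/d$.

The admissible $\bv_i$ are the $K\times d$ matrices with all columns in
$\cK(\cB_i)$. Their restrictions to $\cO$, over $i\in J$, thus span a space of
dimension at least $|J|$. Fact~\ref{f:rado} completes the proof.
\end{proof}

\subsubsection{Reduction to one set of stragglers}
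For $|\cS|=t$ and a transfer $\psi$, define
\[
T_\cS(\psi):\ \bigoplus_{n\notin\cS}U_n\oplus\bigoplus_{n\in\cS}M_{\Gamma_n}
\to\bigoplus_{n}M_{\cO_n},\qquad
(\bx_n)_n\mapsto\big(\by_n|_{\cO_n}-\by_{n+1}|_{\cO_n}\big)_n,
\]
where $\by_n=\psi_n\bx_n$ for $n\notin\cS$ and $\by_n=\bx_n$ for $n\in\cS$. Call
$\psi$ \emph{good for $\cS$} if all $\psi_n$ are injective and
$\dim\ker T_\cS(\psi)\le\dim U$.

Suppose that $\psi$ is good for $\cS$, and let
\[
G=\{\bg\in M:\bg|_{\Gamma_n}\in\psi_n(U_n)\text{ for all }n\notin\cS\}.
\]
Gluing the $\by_n$ maps $\ker T_\cS(\psi)$ onto $G$, so $\dim G\le\dim U$. On the
other hand, $\Psi$ is injective and $\Psi(U)\subseteq G$. Hence $G=\Psi(U)$, and
$\bF$ annihilates $G$ by (b).

Being good for $\cS$ consists of lower bounds on the ranks of matrices that are
affine in $\psi$. The space of transfers does not depend on $\cS$. By
Fact~\ref{f:sz}, it therefore suffices to find, for each $\cS$ separately, a
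transfer that is good for $\cS$.

Fix $\cS$. For $i\in\mathbb{Z}$, put $V_i=M_{\Gamma_i}$ if $i$ lies in $\cS$ modulo
$N$, and $V_i=U_i$ otherwise.

\subsubsection{Unrolling the circle}
Give partition $k$ a \emph{copy} on each of the integer intervals
$[\sigma_k+jN:\sigma_k+jN+\ell_k-1]$, $j\in\mathbb{Z}$. Let $\tilde M$ be the space
of finitely supported assignments of vectors in $\Fq^d$ to copies. We say that
$\bz\in\tilde M$ \emph{lies in} an interval $I$ if every copy on which it is
nonzero is contained in $I$.

An integer $i$ belongs to exactly one copy of each $k\in\Gamma_i$. The values of
$\bz$ on these copies form a vector $\bz\at{i}\in M_{\Gamma_i}$. The values on the
copies containing both $i$ and $i+1$ form the vector
\[
\bz\at{i,i+1}=\bz\at{i}|_{\cO_i}=\bz\at{i+1}|_{\cO_i}\in M_{\cO_i}.
\]
Let $\pi:\tilde M\to M$ add the values on all copies of each partition. Then
\begin{equation}\label{eq:pi}
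\pi(\bz)|_{\Gamma_n}=\sum_{i\equiv n\ (\mathrm{mod}\ N)}\bz\at{i}.
\end{equation}
Define
\[
\cZ=\{\bz\in\tilde M:\bz\at{i}\in V_i\text{ for all }i\},\qquad
\cZ(I)=\{\bz\in\cZ:\bz\text{ lies in }I\}.
\]
By \eqref{eq:erase} and \eqref{eq:pi}, $\pi(\cZ)\subseteq U$.

We will use the following \emph{correction step}. Let $I$ be an interval of $N$
integers. Given $\bz\in\tilde M$, we can change its values on the virtual copies
whose interval is $I$ so that $\bz\at{i}\in V_i$ for all $i\in I$. Indeed, this
prescribes the values of a polynomial at $N-t$ distinct points, and property 4 of
Definition~\ref{d:univ} supplies that polynomial. The vectors $\bz\at{i}$ with
$i\notin I$ are unchanged.

\begin{claim}\label{c:basis}
The space $\cZ$ has a basis $\mathfrak{B}$, with an interval $I(\bz)$ attached to
each $\bz\in\mathfrak{B}$, such that $\bz$ lies in $I(\bz)$ and the following hold.
\begin{enumerate}
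\item[(i)] The basis and its intervals are invariant under translation by $N$.
Each $I(\bz)$ has at most $N+1$ elements.
\item[(ii)] For each $i$, the vectors $\bz\at{i}$ with $i\in I(\bz)$ form a basis
of $V_i$.
\item[(iii)] For each $i$, the vectors $\bz\at{i,i+1}$ with $i,i+1\in I(\bz)$ form
a basis of $M_{\cO_i}$.
\end{enumerate}
\end{claim}
\begin{proof}
For each interval $I=[i:j]$, choose a basis $\mathfrak{B}_I$ of a complement of
\[
\cZ([i:j-1])+\cZ([i+1:j])
\]
in $\cZ(I)$. Make these choices invariant under translation by $N$. Let
$\mathfrak{B}$ be their union, and put $I(\bz)=I$ for $\bz\in\mathfrak{B}_I$. By
induction on $|I|$, the vectors with $I(\bz)\subseteq I$ span $\cZ(I)$.

Suppose that there is a nontrivial linear relation. Among the intervals involved,
take the smallest left end $i$, and then the largest right end $j$ among those with
that left end. The part of the relation in $\mathfrak{B}_{[i:j]}$ is a nonzero
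vector $\by=\by'+\by''$, where $\by'\in\cZ([i:j-1])$ and $\by''\in\cZ([i+1:j'])$
for some $j'$. Since $\by''=\by-\by'$ also lies in $[i:j]$, it belongs to
$\cZ([i+1:j])$. This contradicts the choice of the complement. So $\mathfrak{B}$ is
a basis.

(i) Let $j\ge i+N+1$ and $\by\in\cZ([i:j])$. Keep only the values of $\by$ on the
copies that start at $i$. The result lies in $[i:i+N-1]$ and has the same vector as
$\by$ at position $i$. A correction step on $[i+1:i+N]$ turns it into some
$\by'\in\cZ([i:i+N])$ with $\by-\by'\in\cZ([i+1:j])$. Hence $\mathfrak{B}_{[i:j]}$
is empty.

(ii) Let $\by$ be a combination of basis vectors with $i\in I(\bz)$, and suppose
that $\by\at{i}=\mathbf{0}$. Then $\by$ splits into a part lying to the left of $i$
and a part lying to the right of $i$. No position meets both parts, so both belong
to $\cZ$. Thus $\by$ is also a combination of basis vectors with $i\notin I(\bz)$,
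and all its coefficients vanish. This proves independence.

Next, place any $\bx\in V_i$ on the copies containing $i$. These are contained in
$[i-N+1:i+N-1]$. Correction steps on $[i-N:i-1]$ and $[i+1:i+N]$ give $\by\in\cZ$
with $\by\at{i}=\bx$. Expanding $\by$ in $\mathfrak{B}$ proves spanning.

(iii) If $\by\in\cZ$ and $\by\at{i,i+1}=\mathbf{0}$, then $\by$ splits into
elements of $\cZ$ lying in $(-\infty,i]$ and $[i+1,\infty)$. Independence follows
as in (ii). For spanning, place any $\bx\in M_{\cO_i}$ on the copies containing
both $i$ and $i+1$. Apply correction steps on $[i-N+1:i]$ and $[i+1:i+N]$, neither
of which changes the values on those copies.
\end{proof}

\subsubsection{Replacing the basis}
For each $\bz\in\mathfrak{B}$, we choose $\hat\bz\in\tilde M$ lying in $I(\bz)$,
with $\bF\pi(\hat\bz)=\mathbf{0}$. We make one choice for each translation class
and extend it by translation. There are finitely many classes, and the choices form
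a vector space. We require, for each $n\in[N]$, that
\begin{enumerate}
\item[(A)] the vectors $\hat\bz\at{n,n+1}$ with $n,n+1\in I(\bz)$ are independent;
\item[(B)] the vectors $\hat\bz\at{n}$ with $I(\bz)=\{n\}$ are independent.
\end{enumerate}
By Fact~\ref{f:sz}, it suffices to satisfy these $2N$ conditions one at a time.

For (A), let $n,n+1\in I(\bz)$. By (i), $I(\bz)$ contains at most $N$ steps, so
$(n,n+1)$ is its only step that is congruent to $(n,n+1)$ modulo $N$. This has two
consequences. First, the basis vectors in (A) belong to different translation
classes, so their replacements can be chosen separately. Second, a copy of any
$k\in\cO_n$ that is contained in $I(\bz)$ must contain $n$ and $n+1$. Hence
\[
\by\at{n,n+1}=\pi(\by)|_{\cO_n}\qquad\text{for every $\by$ lying in $I(\bz)$.}
\]
By (iii), the vectors $\pi(\bz)\in U$ therefore have independent restrictions to
$\cO_n$. Claim~\ref{c:exchange} gives vectors $\bv$ with $\bF\bv=\mathbf{0}$ and
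$\supp\bv\subseteq\supp\pi(\bz)$ whose restrictions to $\cO_n$ are independent.
Each $k\in\supp\pi(\bz)$ has a copy contained in $I(\bz)$. Placing $\bv_k$ on one
such copy defines $\hat\bz$ with $\pi(\hat\bz)=\bv$, and (A) holds.

For (B), let $\cO$ be the set of partitions stored only at node $n$. It contains no
virtual partition because $N\ge2$. A vector $\by$ lying in $\{n\}$ satisfies
$\by\at{n}=\pi(\by)\in M_\cO$. The same argument, with (ii) in place of (iii),
gives (B).

\subsubsection{The transfer}
Using (ii) and (iii), define linear maps $\psi_n':V_n\to M_{\Gamma_n}$ and
$\chi_n:M_{\cO_n}\to M_{\cO_n}$ on the bases by
\[
\psi_n'\big(\bz\at{n}\big)=\hat\bz\at{n},\qquad
\chi_n\big(\bz\at{n,n+1}\big)=\hat\bz\at{n,n+1}.
\]
They depend only on $n$ modulo $N$. Let $\psi_n$ be the restriction of $\psi_n'$ to
$U_n\subseteq V_n$. We verify four statements.

\emph{Property (a) holds for $\psi_n'$ on all of $V_n$.} It suffices to check it on
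a basis vector $\bz\at{n}$. If $I(\bz)$ contains the step in question, it holds by
definition. Otherwise both sides vanish, because $\bz$ and $\hat\bz$ lie in
$I(\bz)$.

\emph{Property (b) holds.} Let $\bu\in U$. By (ii), for each $i\in\mathbb{Z}$ there
is a unique expansion
\[
\bu|_{\Gamma_i}=\sum_{\bz:\,i\in I(\bz)}c_\bz(i)\,\bz\at{i}.
\]
Restrict the expansions at $i$ and $i+1$ to $\cO_i$. By (iii),
$c_\bz(i)=c_\bz(i+1)$ whenever $i,i+1\in I(\bz)$. Thus $c_\bz(i)$ is a constant
$c_\bz$, and by uniqueness it is the same for all translates of $\bz$. Let
$\mathfrak{B}_0$ contain one vector from each translation class. By \eqref{eq:pi},
\[
\psi_n(\bu|_{\Gamma_n})=\sum_{\bz:\,n\in I(\bz)}c_\bz\,\hat\bz\at{n}
=\Big(\sum_{\bz\in\mathfrak{B}_0}c_\bz\,\pi(\hat\bz)\Big)\Big|_{\Gamma_n}.
\]
So $\Psi(\bu)=\sum_{\bz\in\mathfrak{B}_0}c_\bz\pi(\hat\bz)$, which $\bF$
annihilates.

\emph{Each $\psi_n'$ is injective.} By (A), each $\chi_n$ is invertible. If
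$\psi_n'\bx=\mathbf{0}$, then (a) shows that $\bx$ vanishes on $\cO_{n-1}$ and on
$\cO_n$. By (iii), its expansion involves only basis vectors with $I(\bz)=\{n\}$.
Now (B) gives $\bx=\mathbf{0}$.

\emph{The kernel of $T_\cS(\psi)$ has dimension $\dim U$.} For $n\in\cS$, the map
$\psi_n'$ is an automorphism of $M_{\Gamma_n}$. Substitute $\bx_n=\psi_n'\bx_n'$
for $n\in\cS$, and $\bx_n=\bx_n'$ otherwise. Then $\by_n=\psi_n'\bx_n'$ for all
$n$, and by (a) the $n$th component of $T_\cS(\psi)$ becomes
\[
\chi_n\big(\bx_n'|_{\cO_n}-\bx_{n+1}'|_{\cO_n}\big).
\]
Since the $\chi_n$ are invertible, the kernel corresponds to the families
$\bx_n'\in V_n$ that glue. By \eqref{eq:erase}, these are exactly the restrictions
of the elements of $U$.

Hence $\psi$ is a transfer that is good for $\cS$, and Claim~\ref{c:transfer}
follows.\hfill$\square$

\subsection{Converse Proof of Theorem \ref{th:main}}\label{sec:converse}
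\begin{proof}
This is the standard cut-set argument, as in \cite{jm,wan2,zhang}, and it applies
to any placement. We return to the system without virtual partitions. Let
$1\le|\cB|\le K_c$, and consider the inputs supported on $\cB$. They give
$q^{d|\cB|}$ distinct demands, and only the responses of the nodes in $\cA_\cB$
vary among them. Fix $\cS\subseteq\cA_\cB$ with $|\cS|=t$.

If $C(|\cA_\cB|-t)<d|\cB|$, then two of these inputs produce the same responses
outside $\cS$. Split $\cS$ into sets $\cS_0,\cS_1,\cS_2$ of sizes $s,a,a$. Suppose
that $\cS_0$ straggles, and that the master node receives the responses to the
first input from $\cS_1$ and the responses to the second input from $\cS_2$. This
is consistent with either input and at most $a$ alterations, so the demand is not
determined. Therefore $C(|\cA_\cB|-t)\ge d|\cB|$.
\end{proof}

\section{The Optimal Cost under the Cyclic Assignment}\label{sec:cyclic}
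We now turn to the model of \cite{wan2,huang}. There $a=0$, $K=pN$ and $N_r=N-s$.
The partitions form $N$ groups of size $p$. For a parameter $m\in[N_r]$, group $j$
is stored at the $s+m$ consecutive nodes starting at $j$, so the computation load
of each node is $p(s+m)$. Node $n$ sends $C_n$ symbols, and the cost is the largest
value of $\sum_nC_n/d$ over sets of $N_r$ nodes. The error probability, over
uniform $\bF$ and $\bg$, must vanish as $q\to\infty$. Let $R^*_{\rm cyc}$ be the
optimal cost, and let $u=\lceil K_c/p\rceil$.

\begin{theorem}\label{th:cyclic}
For all parameters,
\[
R^*_{\rm cyc}=
\begin{cases}
\dfrac{N_rK_c}{m}, & u=1,\\[3mm]
N_r\max\left\{\dfrac{p(u-1)}{m+u-2},\ \dfrac{K_c}{m+u-1}\right\},
& 2\le u\le N_r-m+1,\\[3mm]
K_c, & u>N_r-m+1.
\end{cases}
\]
\end{theorem}
\begin{proof}
We first show that $R^*_{\rm cyc}=N_rR^*$. Theorem~\ref{th:main} gives
achievability. For the converse, let $1\le|\cB|\le K_c$, and let
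$\cS\subseteq\cA_\cB$ be a set of $s$ stragglers. Condition on the results outside
$\cB$ and on a matrix $\bF$ whose columns in $\cB$ are independent. The demand is
then uniform over $q^{d|\cB|}$ values, while the decoder has at most
$q^{\sum_{n\in\cA_\cB\setminus\cS}C_n}$ possible outputs. Unless
\[
\sum_{n\in\cA_\cB\setminus\cS}C_n\ge d|\cB|,
\]
decoding succeeds with conditional probability at most $1/q$. Averaging this
inequality over $\cS$ and over the $N$ rotations of $\cB$ gives
$(|\cA_\cB|-s)\bar C\ge d|\cB|$, where $\bar C$ is the mean of the $C_n$. The $N_r$
largest $C_n$ add up to at least $N_r\bar C$, so $R^*_{\rm cyc}\ge N_rR^*$.

It remains to evaluate \eqref{eq:R}. The arcs of $j$ distinct groups cover at least
$\min\{N,s+m+j-1\}$ nodes, with equality for consecutive groups. Thus
\[
R^*=\max_{j\in[N]}\frac{\min\{K_c,pj\}}{\min\{N_r,m+j-1\}} .
\]
The ratio is nondecreasing for $j\le u-1$ and nonincreasing for $j\ge u$. So the
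maximum is attained at $j=u$ or, when $u\ge2$, at $j=u-1$. If $u>N_r-m+1$, both
denominators equal $N_r$. This gives the three cases.
\end{proof}

\begin{remark}
The open range was the middle one. There, \cite{wan2} gives the lower bound
$N_rK_c/(m+u-1)$, and \cite{huang} conjectures that $N_rpu/(m+u-1)$ is achievable.
Theorem~\ref{th:cyclic} proves that this value is achievable for all $N$. It is
optimal if $p$ divides $K_c$ or $m=1$, and strictly suboptimal otherwise. For
$K_c=p+1$, its ratio to the optimum tends to two as $p$ and $m$ grow. Our proof
uses a new scheme, and we make no claim about the particular encoding matrices of
\cite{huang}.
\end{remark}
\begin{remark}
For $p=4$, $m=2$, $K_c=5$ and $N_r\ge3$, the two values above are $5N_r/3$ and
$8N_r/3$, while the optimum is $2N_r$. The first term of the maximum is the bound
of \cite{wan2} for $p(u-1)$ demands. The substance of Theorem~\ref{th:cyclic} is
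therefore its achievability.
\end{remark}

\section{Placements That Are Not Arcs}\label{sec:beyond}
For $K_c=1$, the cut-set bound is attained by linear encoding for every placement
\cite{jm}. For $K_c=2$, this fails on four nodes, the smallest number that allows a
placement not made of arcs.

\begin{theorem}
Let $N=4$, $K=6$, $K_c=2$ and $s=a=0$, and store one partition on each pair of
nodes. Then \eqref{eq:R} equals $2/3$. However, if the columns of $\bF$ are
pairwise independent, every scheme with linear encoders has $C\ge7d/10$.
\end{theorem}
\begin{proof}
Two partitions cover at least three nodes, which gives the value $2/3$. With linear
encoders, the kernel of the encoding is annihilated by $\bF$, so the decoder may be
taken to be linear. Let $D_i\subseteq\Fq^2\otimes\Fq^d$ be the image of the part of
the decoder that acts on response $i$. Then $\dim D_i\le C$. Let $\bF_{ij}$ be the
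column of the partition stored at $\{i,j\}$. Inputs supported on that partition
show that
\begin{equation}\label{eq:pair}
\bF_{ij}\otimes\Fq^d\subseteq D_i+D_j .
\end{equation}
Hence $Y_{ij}=\{w:\bF_{ij}\otimes w\in D_i\}$ has dimension at least $d-C$.

Fix $i$, and scale the three columns $\bF_{ij}$, $j\ne i$, so that they add up to
zero. The map $\bigoplus_{j\ne i}Y_{ij}\to D_i$ that sends $(w_j)$ to
$\sum_j\bF_{ij}\otimes w_j$ has kernel $\{(w,w,w):w\in W_i\}$, where
$W_i=\bigcap_{j\neq i}Y_{ij}$. Therefore
\[
\omega_i:=\dim W_i\ge3(d-C)-C=3d-4C,\qquad \Fq^2\otimes W_i\subseteq D_i .
\]
Now reduce \eqref{eq:pair} for the pair $\{1,2\}$ modulo $\Fq^2\otimes(W_1+W_2)$.
The left side has dimension at least $d-\omega_1-\omega_2$, and the right side has
dimension at most $(C-2\omega_1)+(C-2\omega_2)$. So
$2C\ge d+\omega_1+\omega_2\ge7d-8C$.
\end{proof}

\section{Conclusion}
We determined the minimum communication cost of linearly separable computation with
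generic demands, stragglers and adversarial nodes for every arc placement. The
scheme transfers the kernel of a universal polynomial into the kernel of the
demand. As a special case, it settles the trade-off between computation and
communication under the cyclic assignment. We also showed that linear encoding need
not attain the cut-set bound for other placements. The exact cost for those
placements, and the exactly optimal placement for a given computation load, are not
determined here.

\end{document}
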